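# A short proof of the Tamura–Zagrebnov theorem on the mean-field Bose gas in a weak harmonic trap

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tamura and Zagrebnov determined the local behaviour of the particle positions of the mean-field Bose gas in a weak harmonic trap, in both the normal and the condensed phase. Their proof evaluates complex integrals of Fredholm determinants by saddle points and residues. We give a short real-variable proof. We complete a square in the particle number and then use the first two moments of independent geometric random variables. The argument also covers the critical chemical potential, which their paper left open.

## 1. The theorem and its background

Fix $d\ge3$, $\beta,\lambda>0$ and $\mu\in\mathbb R$. On $L^2(\mathbb R^d)$ put

$$h_\kappa=\tfrac12\big(-\Delta+\kappa^{-2}|x|^2-d\kappa^{-1}\big),\qquad G=e^{-\beta h_\kappa},\qquad H=e^{\beta\Delta/2}.$$

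For a trace-class operator $A$ let

$$\Xi(A)=\sum_{n\ge0}e^{\beta\mu n-\beta\lambda n^2/(2\kappa^d)}\operatorname{Tr}_{\rm sym}A^{\otimes n},$$

where the trace is over the symmetric tensor power. The particle positions form the point process $\nu_\kappa$ with Laplace functional

$$L_\kappa(f)=\int e^{-\langle f,\xi\rangle}\,\nu_\kappa(d\xi)=\frac{\Xi(Ge^{-f})}{\Xi(G)}.$$

Throughout, $f\ge0$ is continuous with compact support, and $u=\sqrt{1-e^{-f}}$. For $0<r\le1$ define

$$\rho(r)=\sum_{n\ge1}\frac{r^n}{(n\beta)^d}=\frac1{\Gamma(d)}\int_0^\infty\frac{E^{d-1}\,dE}{r^{-1}e^{\beta E}-1},\qquad F(r)=\log r+\beta\lambda\rho(r).$$

The critical chemical potential is $\mu_c=\lambda\rho(1)=\lambda\zeta(d)/\beta^d$. The function $F$ increases continuously from $-\infty$ to $F(1)=\beta\mu_c$. Finally, let

$$K_{f,r}=T^*T,\qquad T=(rH)^{1/2}(1-rH)^{-1/2}u .$$

For $r<1$ this is $u\,rH(1-rH)^{-1}u$.

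**Theorem.** *The operators $K_{f,r}$ are positive and trace class, and the following hold as $\kappa\to\infty$.*

**(i)** *Let $\mu\le\mu_c$, and let $r_*\in(0,1]$ be the unique solution of $F(r_*)=\beta\mu$. Then $\nu_\kappa$ converges weakly to the boson point process with Laplace functional*
$$\operatorname{Det}(1+K_{f,r_*})^{-1}.$$

**(ii)** *Let $\mu>\mu_c$. Then*
$$\kappa^{-d/2}\log L_\kappa(f)\longrightarrow-\frac{\mu-\mu_c}{\pi^{d/2}\lambda}\,\big(u,(1+K_{f,1})^{-1}u\big).$$

### Previous work

For $\mu\ne\mu_c$ this is the main theorem of Tamura and Zagrebnov [1, Theorem 1.2], who also assume $d\ge3$. They leave the case $\mu=\mu_c$ open [1, Remark 1.4]. Their method extends that of Tamura and Ito [2, 3] for the ideal gas. The limiting boson processes are studied in [4].

Later work treats this model on a larger spatial scale [5], a lattice loop soup with mean-field interaction [6], and the local statistics of a weakly interacting gas on the torus [7]. I know of no proof of the theorem other than the original one.

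### What is new

The proof below and the case $\mu=\mu_c$ are new. In [1], the numerator and the denominator of $L_\kappa(f)$ are each evaluated up to a factor $1+o(1)$, through ten lemmas and a proposition. That precision is unnecessary.

* **In (i)** we use the same fugacity in the numerator and the denominator. The interaction then contributes a ratio of two expectations. A monotone coupling shows that this ratio tends to $1$, without computing either expectation.
* **In (ii)** we take the fugacity to be exactly the reciprocal of the top eigenvalue. Markov's inequality then determines $\log\Xi$ up to $O(\log\kappa)$, which is enough.

This removes the Vere-Jones formula, the Gaussian linearization, and the saddle-point and residue estimates. It also removes the perturbed self-consistency equation, the Feshbach determinant formula, and all trace-norm convergence arguments.

Several ingredients are old. Geometric occupation numbers, with the ground state acting as a reservoir, are classical; see Chatterjee and Diaconis [8] and their references. So is viewing the mean-field gas as a reweighted ideal gas; see for example [9]. From [1] I keep the operator $\tilde G$, the use of Mehler's formula, and the choice of fugacity in Section 3. The eigenvalue asymptotics (10) also appear there. Here they are proved by the usual Birman–Schwinger argument. No result of [1] is assumed.

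### Standard facts used

We use the spectrum and Mehler kernel of the oscillator, the min–max principle, the algebraic rules for Fredholm determinants, and the following two facts.

**(A)** Suppose that positive trace-class operators $K_\kappa,K$ have continuous kernels supported in a fixed compact set, and that the kernels converge uniformly. Then $\|K_\kappa-K\|\to0$ and $\operatorname{Det}(1+K_\kappa)\to\operatorname{Det}(1+K)$.

The first claim follows from the Hilbert–Schmidt bound. The second is dominated convergence in Fredholm's series $\sum_m\frac1{m!}\int\det[K(x_i,x_j)]_{i,j\le m}\,dx$ (see [10, Ch. 3]), using Hadamard's inequality $0\le\det[K(x_i,x_j)]\le\prod_iK(x_i,x_i)$.

**(B)** Suppose that Laplace functionals of point processes converge to $L(f)$ for every $f$, and that $L(\varepsilon f)\to1$ as $\varepsilon\downarrow0$. Then the processes converge weakly to a point process with Laplace functional $L$ [11, Ch. 4].

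## 2. Preliminaries

Constants may depend on $d,\beta,\lambda,\mu,f$, but not on $\kappa\ge1$.

### The limit operators

Let $m(p)=\sum_{n\ge1}r^ne^{-n\beta|p|^2/2}$. This function is integrable because $\sum n^{-d/2}<\infty$. The operator $T$, followed by the Fourier transform, has the square-integrable kernel $(2\pi)^{-d/2}m(p)^{1/2}e^{-ip\cdot x}u(x)$. Hence $K_{f,r}=T^*T$ is positive and trace class. Its kernel is $u(x)k_r(x,y)u(y)$, where

$$k_r(x,y)=\sum_{n\ge1}r^nH^n(x,y),\qquad H^n(x,y)=(2\pi n\beta)^{-d/2}e^{-|x-y|^2/(2n\beta)}.$$

Moreover,

$$0\le\log\operatorname{Det}(1+K_{f,r})\le\operatorname{Tr}K_{f,r}\le k_r(0,0)\int f .$$

By (B), part (i) therefore reduces to the convergence of $L_\kappa(f)$ for each $f$.

### Eigenvalues

The eigenvalues of $G$ are $e^{-\beta(\ell_1+\dots+\ell_d)/\kappa}$ with $\ell\in\mathbb Z_{\ge0}^d$. List them as $g_0=1>g_1=e^{-\beta/\kappa}\ge g_2\ge\cdots$. The ground state is $\Omega(x)=(\pi\kappa)^{-d/4}e^{-|x|^2/(2\kappa)}$, and $P$ denotes the projection onto it. Put

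$$W=G^{1/2}u,\qquad \tilde G=G^{1/2}e^{-f}G^{1/2}=G-WW^*.$$

Cyclicity of the trace gives $L_\kappa(f)=\Xi(\tilde G)/\Xi(G)$. By min–max, the decreasingly ordered eigenvalues of $\tilde G$ satisfy $0\le\tilde g_j\le g_j$.

### Completing the square

For a fugacity $z>0$ set

$$\gamma=\frac{\beta\lambda}{\kappa^d},\qquad s=s(z)=\frac{\beta\mu-\log z}{\gamma},\qquad w(x)=e^{-\gamma(x-s)^2/2}.$$

Then $e^{\beta\mu n-\gamma n^2/2}=e^{\gamma s^2/2}z^nw(n)$. Let $A\ge0$ have eigenvalues $a_j$. Taking the traces in the occupation-number basis gives, for every $z>0$,

$$\Xi(A)=e^{\gamma s^2/2}\sum_{(n_j)}w\Big(\sum_jn_j\Big)\prod_j(za_j)^{n_j}. \tag{1}$$

The sum runs over finitely supported sequences of nonnegative integers.

Such sums are expectations. Let $(b_j)$ be a summable sequence in $[0,1)$, and let $N=\sum_jY_j$, where the $Y_j$ are independent and $\mathbb P(Y_j=n)=(1-b_j)b_j^n$. We call $N$ the *geometric sum* with parameters $(b_j)$. It satisfies

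$$\mathbb EN=\sum_j\frac{b_j}{1-b_j}<\infty,\qquad\operatorname{Var}N=\sum_j\frac{b_j}{(1-b_j)^2},$$

and, for any function $\Phi\ge0$,

$$\sum_{(n_j)}\Phi\Big(\sum_jn_j\Big)\prod_jb_j^{n_j}=\frac{\mathbb E\,\Phi(N)}{\prod_j(1-b_j)}. \tag{2}$$

### The excited states

For $0<z<1/g_1$ define the positive operator

$$R(z)=\sum_{n\ge1}z^n(G^n-P).$$

It vanishes on $\Omega$ and equals $zG(1-zG)^{-1}$ on $\Omega^\perp$.

**Lemma.** *Suppose that $z=z_\kappa\to r\in(0,1]$ and $0<z\le e^{\beta/(2\kappa)}$. Then:*

**(a)** $\displaystyle\kappa^{-d}\sum_{j\ge1}\frac{zg_j}{1-zg_j}\to\rho(r)$ *and* $\displaystyle\sum_{j\ge1}\frac{zg_j}{(1-zg_j)^2}=O(\kappa^d)$.

**(b)** *The kernel of $R(z)$ is continuous and tends to $k_r$ uniformly on compact sets.*

*Proof.* Write $t=n\beta/\kappa$, so that $z^n\le e^{t/2}$. We have $\operatorname{Tr}G^n=(1-e^{-t})^{-d}$ and Mehler's formula

$$G^n(x,y)=\big(\pi\kappa(1-e^{-2t})\big)^{-d/2}\exp\Big(-\frac{\tanh(t/2)}{2\kappa}\big(|x|^2+|y|^2\big)-\frac{|x-y|^2}{2\kappa\sinh t}\Big).$$

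So for fixed $n$, $\kappa^{-d}\operatorname{Tr}(G^n-P)\to(n\beta)^{-d}$, and $(G^n-P)(x,y)\to H^n(x,y)$ uniformly on compact sets.

Now use $1/\kappa=t/(n\beta)$ and $1-\tanh(t/2)\le2e^{-t}$. For $|x|\le M$ we get

$$\kappa^{-d}z^n\operatorname{Tr}(G^n-P)\le(n\beta)^{-d}\Big\{t^de^{t/2}\big[(1-e^{-t})^{-d}-1\big]\Big\}\le Cn^{-d},$$

$$z^n(G^n-P)(x,x)\le(\pi n\beta)^{-d/2}\Big\{t^{d/2}e^{t/2}\big[(1-e^{-2t})^{-d/2}e^{2M^2e^{-t}}-1\big]\Big\}\le C_Mn^{-d/2}.$$

Indeed, each expression in braces is continuous in $t>0$ and has a finite limit at $0$. It tends to $0$ at infinity, where the square bracket is $O(e^{-t})$.

Since $G^n-P\ge0$, Cauchy–Schwarz extends the second bound to $z^n|(G^n-P)(x,y)|$ for $|x|,|y|\le M$. The two sums in (a) equal $\sum_nz^n\operatorname{Tr}(G^n-P)$ and $\sum_nnz^n\operatorname{Tr}(G^n-P)$. As $\sum n^{1-d}$ and $\sum n^{-d/2}$ are finite, dominated convergence gives both (a) and (b). ∎

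## 3. Proof of (i): the normal phase and the critical point

**Step 1: choice of fugacity.** On $(0,1)$ consider

$$F_\kappa(r)=\log r+\gamma\sum_{j\ge0}\frac{rg_j}{1-rg_j}=\log r+\beta\lambda\sum_{n\ge1}\frac{r^n}{[\kappa(1-e^{-n\beta/\kappa})]^d}.$$

This function increases continuously from $-\infty$ to $+\infty$. Let $z=z_\kappa$ solve $F_\kappa(z)=\beta\mu$. We claim that

$$z\to r_*,\qquad\frac1{1-z}=O(\kappa). \tag{3}$$

Apply the inequality $(1-e^{-t})^{-1}=\frac12+\frac12\coth\frac t2\ge\frac12+\frac1t$ to each term of the last series, keeping the surplus only for $n=1$. This gives $F_\kappa(r)\ge F(r)+cr/\kappa$ with $c>0$. Hence

$$cz/\kappa\le F(r_*)-F(z), \tag{4}$$

and in particular $z<r_*$. For fixed $r<r_*$, Lemma (a) gives $F_\kappa(r)\to F(r)<\beta\mu$, so eventually $z>r$. Thus $z\to r_*$.

Since $\sum n^{1-d}<\infty$, the function $F$ is Lipschitz on $[r_*/2,1]$. The right side of (4) is therefore at most $C(1-z)$ for large $\kappa$. This proves (3).

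Let $N$ and $\tilde N$ be the geometric sums with parameters $(zg_j)_{j\ge0}$ and $(z\tilde g_j)_{j\ge0}$. The equation defining $z$ says exactly that $\mathbb EN=s$. By (1) and (2),

$$L_\kappa(f)=\frac1{D_\kappa}\cdot\frac{\mathbb E\,w(\tilde N)}{\mathbb E\,w(N)},\qquad D_\kappa=\prod_{j\ge0}\frac{1-z\tilde g_j}{1-zg_j}. \tag{5}$$

**Step 2: the determinant.** Since $1-z\tilde G=1-zG+zWW^*$,

$$D_\kappa=\operatorname{Det}\big(1+zW^*(1-zG)^{-1}W\big)=\operatorname{Det}\Big(1+uR(z)u+\frac z{1-z}\,uPu\Big).$$

By (3), the kernel of the last term is uniformly $O(\kappa^{1-d/2})$. Lemma (b) and (A) now give

$$D_\kappa\to\operatorname{Det}(1+K_{f,r_*}). \tag{6}$$

**Step 3: the ratio of expectations tends to 1.** By Lemma (a) and (3), $\operatorname{Var}N=z(1-z)^{-2}+O(\kappa^d)=O(\kappa^d)$. Since $\mathbb EN=s$, Jensen's inequality yields

$$\mathbb E\,w(N)\ge e^{-\gamma\operatorname{Var}(N)/2}\ge c'>0. \tag{7}$$

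A geometric variable is stochastically increasing in its parameter. We may therefore couple the two sums term by term so that $\tilde N\le N$. Write the $j$-th factor of $D_\kappa$ as $1+x_j$, with $x_j\ge0$. Then $\sum_jx_j\le D_\kappa$, so (3) and (6) give

$$\mathbb E|N-\tilde N|=\sum_j\Big(\frac1{1-zg_j}-\frac1{1-z\tilde g_j}\Big)=\sum_j\frac{x_j}{1-z\tilde g_j}\le\frac{D_\kappa}{1-z}=O(\kappa).$$

As $|w'|\le\sqrt\gamma$, it follows that

$$|\mathbb E\,w(N)-\mathbb E\,w(\tilde N)|=O(\kappa^{1-d/2})\to0. \tag{8}$$

By (7) and (8), the ratio of expectations in (5) tends to $1$. Together with (6), this proves (i). ∎

## 4. Proof of (ii): the condensed phase

The case $f\equiv0$ is trivial, so assume $f\not\equiv0$.

**Step 1: the top eigenvalue.** Write $a=\tilde g_0=e^{-\delta}$, and let $\psi$ be a corresponding unit eigenvector of $\tilde G$. Put $v=W^*\Omega=u\Omega\neq0$. Then

$$a\ge(\Omega,\tilde G\Omega)=1-\|v\|^2\ge1-(\pi\kappa)^{-d/2}\|u\|^2.$$

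Also $a=(\psi,G\psi)-\|W^*\psi\|^2<1$, because $a=1$ would force $\psi$ to be a multiple of $\Omega$ with $W^*\psi=0$. Thus $0<\delta=O(\kappa^{-d/2})$. Since $d\ge3$, for large $\kappa$ we have

$$0<\delta\le\frac\beta{2\kappa}. \tag{9}$$

In particular $g_1<a<g_0$, so $G-a$ is invertible, and

$$G(G-a)^{-1}=\frac P{1-a}-R(e^\delta).$$

The eigenvalue equation reads $(G-a)\psi=W\eta$, where $\eta=W^*\psi$. Hence $\eta\ne0$ and $\eta=W^*(G-a)^{-1}W\eta$. With $X=uR(e^\delta)u\ge0$, this becomes

$$(1+X)\eta=\frac{(v,\eta)}{1-a}\,v .$$

The left side is nonzero, so $(v,\eta)\ne0$. Apply $(1+X)^{-1}$, take the inner product with $v$, and cancel $(v,\eta)$:

$$1-a=\big(v,(1+X)^{-1}v\big).$$

By (9), Lemma (b) and (A), $X\to K_{f,1}$ in norm. Also $(\pi\kappa)^{d/4}v\to u$ in $L^2$, and $\delta/(1-a)\to1$. Therefore

$$(\pi\kappa)^{d/2}\,\delta\to\big(u,(1+K_{f,1})^{-1}u\big). \tag{10}$$

**Step 2: summing out the top state.** Let $A$ be $G$ or $\tilde G$, with ordered eigenvalues $a_j$. Choose $z=1/a_0$ in (1), so that $z=1$ or $z=e^\delta$. The factor $(za_0)^{n_0}$ is then $1$, while $za_j\le zg_j<1$ for $j\ge1$.

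Let $N$ be the geometric sum with parameters $(za_j)_{j\ge1}$. Summing over $n_0$ and applying (2) to the remaining variables gives

$$\Xi(A)=\frac{e^{\gamma s^2/2}}{\prod_{j\ge1}(1-za_j)}\;J,\qquad J=\mathbb E\sum_{n\ge N}w(n).$$

Here $s=\kappa^d(\mu/\lambda+o(1))$, and Lemma (a) gives $\mathbb EN\le\kappa^d(\mu_c/\lambda+o(1))$. By Markov's inequality,

$$\mathbb P(N\le s)\ge1-\mu_c/\mu-o(1),$$

which stays bounded away from $0$.

To bound $J$ below, keep only the term $n=\lceil s\rceil$. To bound it above, sum over all integers $n$. This gives

$$e^{-\gamma/2}\,\mathbb P(N\le s)\le J\le1+\sqrt{2\pi/\gamma}.$$

Hence $\log J=O(\log\kappa)$, and

$$\log\Xi(A)=\frac{(\beta\mu+\log a_0)^2}{2\gamma}-\sum_{j\ge1}\log\Big(1-\frac{a_j}{a_0}\Big)+O(\log\kappa). \tag{11}$$

**Step 3: subtraction.** Subtract (11) for $G$ from (11) for $\tilde G$. Since $\delta^2/\gamma=O(1)$,

$$\log L_\kappa(f)=-\frac\mu\lambda\,\kappa^d\delta+S_1-S_2+O(\log\kappa),$$

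where

$$S_1=\sum_{j\ge1}\log\frac{1-g_j}{1-e^\delta g_j},\qquad S_2=\sum_{j\ge1}\log\frac{1-e^\delta\tilde g_j}{1-e^\delta g_j}.$$

For the first sum,

$$S_1=\int_0^\delta\sum_{j\ge1}\frac{e^\tau g_j}{1-e^\tau g_j}\,d\tau=\Big(\frac{\mu_c}\lambda+o(1)\Big)\kappa^d\delta,$$

because the integrand is increasing and Lemma (a) applies at both endpoints.

For the second sum, use $\log(1+x)\le x$ and (9):

$$0\le S_2\le\frac{e^\delta}{1-e^\delta g_1}\sum_{j\ge0}(g_j-\tilde g_j)\le\frac{e^\delta\operatorname{Tr}WW^*}{1-e^{-\beta/(2\kappa)}}=O(\kappa).$$

Here $\operatorname{Tr}WW^*=\int u(x)^2G(x,x)\,dx=O(1)$ by Mehler's formula. Altogether,

$$\kappa^{-d/2}\log L_\kappa(f)=-\Big(\frac{\mu-\mu_c}\lambda+o(1)\Big)\kappa^{d/2}\delta+O(\kappa^{1-d/2}).$$

Inserting (10) proves (ii). ∎

## 5. Two by-products

**Low dimensions.** For $\mu<\mu_c$, the proof of (i) also works when $d=1,2$, with $\mu_c=\infty$ for $d=1$. In this case $z<r_*<1$, so all the series over $n$ are dominated geometrically and $(1-z)^{-1}=O(1)$. Both error terms $O(\kappa^{1-d/2})$ in Section 3 then become $O(\kappa^{-d/2})$.

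**The total density.** The density limits in [1, Theorem 1.8] follow as well. Let $p_n$ be the probability that $\nu_\kappa$ has exactly $n$ points. In Section 3 it equals $w(n)\mathbb P(N=n)/\mathbb E\,w(N)$. In Section 4, with $A=G$, it equals $w(n)\mathbb P(N\le n)/J$. In both cases $p_n\le Cw(n)$, so

$$\sum_n(n-s)^2p_n=O(\gamma^{-3/2})=o(\kappa^{2d}).$$

Thus $\kappa^{-d}\sum_nnp_n$ has the same limit as $\kappa^{-d}s$. That limit is $\rho(r_*)$ for $\mu\le\mu_c$ and $\mu/\lambda$ for $\mu>\mu_c$.
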